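\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}

\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\Diff}{{\rm Diff}_{\partial}}
\newcommand{\CE}{{\rm CE}}
\newcommand{\id}{{\rm id}}
\newcommand{\m}{\setminus}
\newcommand{\step}[1]{\medskip\noindent\emph{Step #1}.}

\begin{document}

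\title[Existence of higher open books]{Higher open book structures and the existence problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which closed manifolds carry the open book structure of a real
isolated singularity with values in $\bR^p$. We prove that the boundary of any
manifold with a spine of codimension at least $2p-1$ carries one, and that this
bound is optimal for every $p$. This applies to the links of smoothable complex
singularities. For $4p$-connected manifolds we show that, up to connected sum
multiples, the signature is the only obstruction.
\end{abstract}

\maketitle

\section{Introduction}

Let $G:(\bR^{n+1},0)\to(\bR^p,0)$, $p\ge2$, be an analytic map germ with an isolated
critical point and non-empty link $K\subset S^n$. Milnor \cite{Mi} showed that
$S^n\m K$ fibres over $S^{p-1}$, and that $K$ is the common boundary of the fibres.
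Ara\'ujo dos Santos and Tib\u ar \cite{AT} called this a \emph{higher open book
structure}. Which map germs produce such structures, possibly with singularities,
is the subject of \cite{AT,ACT,ART}. The present paper asks on which spaces they
can live. If the source of $G$ is an isolated singularity instead of a smooth
point, then $S^n$ is replaced by its link $M$. The first thing to know is therefore
whether $M$ has an open book with binding of codimension $p$ at all.

For $p=2$ this was settled in the 1970s. After the work of Tamura \cite{Ta},
Winkelnkemper \cite{Wi}, Lawson \cite{La} and Quinn \cite{Qu}, one knows in
high dimensions that a simply connected manifold is an open book if and only if its
signature is zero, and that in general the obstruction is a bordism invariant over
the fundamental group. For $p\ge3$ there are many constructions of examples, mostly on
spheres \cite{Lo,CL,AHSS,FP}, and such structures also occur on the boundaries
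of multisected manifolds \cite{Di}. The classical existence proofs do not carry over.
They end with the $h$-cobordism theorem, which yields one monodromy
diffeomorphism, whereas a fibration over $S^{p-1}$ requires a family of them
parametrised by $S^{p-2}$.

\medskip

Our main result is the following existence theorem, which has no hypothesis on the
dimension or on the fundamental group.

\smallskip\noindent
Theorem \ref{t:main}. \emph{If a compact manifold $W$ has a spine of codimension at
least $2p-1$, then $\partial W$ has an open book of codimension $p$. For every $p\ge2$
the statement becomes false if $2p-1$ is replaced by $2p-2$.}
\smallskip

For $p=2$ and in high dimensions this follows from \cite{Qu}. For general $p$ it shows that the
link of every smoothable isolated complex singularity of dimension $m$ carries open
books of all codimensions $2\le p\le (m+1)/2$ (Corollary \ref{c:stein}). We also
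extend Winkelnkemper's criterion to all $p$, in the following form.

\smallskip\noindent
Theorem \ref{t:sign}. \emph{Let $M$ be a closed $4p$-connected manifold. Some connected
sum $M\#\cdots\#M$ has an open book of codimension $p$ if and only if the signature
of $M$ is zero.}

\medskip

Both results rest on a surgery theorem for higher open books (Theorem
\ref{t:surgery}), which plays the role that the theorem of Gromov and Lawson \cite{GL}
plays for positive scalar curvature. To prove it we show that an embedded sphere of
large codimension can be moved so that it meets all the pages in one and the same
disc. This is an analogue of Alexander's braiding of knots. Section \ref{s:books}
contains the definitions, Section \ref{s:braid} the braiding, Section \ref{s:exist}
the existence theorems, and Section \ref{s:classes} the applications.

Our constructions are smooth; we do not claim that they come from analytic maps. We
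also do not obtain a criterion valid for all closed manifolds, see Problem \ref{q:all}.

\section{Higher open books}\label{s:books}

All manifolds and maps are smooth, and corners are rounded. Throughout the paper
$M$ is a closed $n$-manifold, $p\ge2$, $I=[0,1]$, and
\[ k:=p-1,\qquad d:=n-k .\]
A compact manifold has \emph{handle dimension} $\le h$ if it has a handle
decomposition with all indices $\le h$. It has a \emph{spine of codimension} $\ge c$
if its handle dimension is at most its dimension minus $c$. A surgery on an embedding
$D^q\times S^{n-q}\to M$ has \emph{codimension} $q$.

\subsection{Open books and Milnor fibrations}

\begin{definition}[cf.\ \cite{AT}]
An \emph{open book of codimension $p$} on $M$ consists of a non-empty closed
submanifold $K$, the \emph{binding}, a tubular neighbourhood $K\times D^p$, and a locally
trivial fibration $\theta:M\m K\to S^{p-1}$ such that $\theta(x,y)=y/\|y\|$ on
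$K\times(D^p\m\{0\})$. The closure $F$ of a fibre is a \emph{page}. It is a compact
$d$-manifold with boundary $K$.
\end{definition}

\begin{remark}\label{r:cone}
Let $f:M\to\bR^p$ be equal to $y$ near $K$ and to a positive multiple of $\theta$
elsewhere. Then $G(r,x):=rf(x)$ is a submersion on $(0,\infty)\times M$. If $M$ is the
link of an isolated singularity $(X,0)$, the conical structure turns $G$ into a
continuous germ $(X,0)\to(\bR^p,0)$ which is a submersion outside $0$, and $G/\|G\|$
induces the given open book on every small link.
\end{remark}

\subsection{Page and monodromy}

Let $\Diff(F)$ be the group of diffeomorphisms of $F$ which are the identity near
$\partial F$. A \emph{monodromy} is a smooth family $g_v\in\Diff(F)$, $v\in S^{k-1}$.
Take two copies $X_+$, $X_-$ of $F\times D^k$ and put
\begin{equation}\label{eq:halves}
\cB(F,g):=X_+\cup X_- ,
\end{equation}
where $(x,v)\in X_+$ is identified with $(g_v(x),v)\in X_-$ for $v\in S^{k-1}$, and
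with $(x,v)\in X_-$ for $x\in\partial F$. Trivialising $\theta$ over the two
hemispheres of $S^k$, one sees that $M$ has an open book with page $F$ if and
only if $M\cong\cB(F,g)$ for some $g$. For instance $S^n=\cB(D^d,\id)$.

A family $\varphi_v\in\Diff(F)$, $v\in D^k$, gives a new trivialisation of $X_-$, in
which the monodromy is $\varphi_v^{-1}g_v$. Writing $D^k=I^{k-1}\times I$, we may
in this way \emph{normalise} $g$, that is, make $g_v=\id$ outside the interior of the
face $I^{k-1}\times\{1\}$. If $k\ge2$, we can then count the first factor $I$ as a part of
the page. So an open book of codimension $p$ yields one of codimension $p-1$.

If $F$ has handle dimension $\le h$, then $F$ is built on $K$ with handles of index
$\ge d-h$, and $M$ is built on $X_+$ with handles of index $\ge n-h$. Hence:
\begin{equation}\label{eq:conn}
K\to F \text{ is $(d-h-1)$-connected},\quad F\to M\text{ is $(n-h-1)$-connected.}
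\end{equation}

\begin{lemma}\label{l:handle}
Let $F=F'\cup P$, where $P=D^q\times\Delta$, $\Delta=D^{d-q}$, is a handle attached
along $S^{q-1}\times\Delta\subset K'=\partial F'$. Let $g$ be a monodromy of $F'$,
extended over $P$ by the identity. Then $\cB(F,g)$ is obtained from $\cB(F',g)$ by
surgery on $S^{q-1}\times\Delta\times D^p\subset K'\times D^p$. The reverse surgery is
done on the copy of $D^q\times S^{n-q}$ formed by the two subsets $P\times D^k\subset X_\pm$.
\end{lemma}

\begin{proof}
The neighbourhood $K'\times D^p$ appears in \eqref{eq:halves} if we join the two
copies of $K'\times D^k$ by $K'\times D^k\times I$ instead of identifying them. Remove
$S^{q-1}\times(\Delta\times D^k\times I)$ from $\cB(F',g)$, and remove both copies of
$P\times D^k$ from $\cB(F,g)$. The same manifold remains in the two cases. Its boundary
is the product of $S^{q-1}$ with the double of $\Delta\times D^k$.
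\end{proof}

\subsection{Obstructions}

\begin{proposition}\label{p:obs}
Let $M$ be connected and have an open book of codimension $p$. Then:
\begin{enumerate}
\item[(a)] if $M$ is oriented, its signature is zero,
\item[(b)] the Stiefel--Whitney classes $w_j(M)$ vanish for $j>d$,
\item[(c)] the Wu classes $v_j(M)$ vanish for $d/2<j\le p-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a). The intersection forms of $X_\pm$ vanish, and the signature is additive.

\noindent(b). By Remark \ref{r:cone}, the bundle $TM\oplus\bR$ surjects onto the trivial bundle of rank $p$.

\noindent(c). The closed components of the pages sweep out an open and closed subset
of $M$ which misses $K$. So there are none, and $F$ has handle dimension $\le d-1$. By
\eqref{eq:conn}, the map $H^j(M;\bZ/2)\to H^j(F;\bZ/2)$ is injective for $j\le p-1$.
It sends $v_j(M)$ to $v_j(F)$, since $F$ has trivial normal bundle. Finally
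$v_j(F)=0$ for $2j>d$, because this holds on the double of $F$.
\end{proof}

\section{Braiding a sphere}\label{s:braid}

We want to bring a given surgery into the form described in Lemma \ref{l:handle}. We
first put the sphere in good position with respect to one page, and then with
respect to all of them.

\subsection{From homotopy to isotopy}

The next lemma belongs to the disjunction theory of embeddings, compare
\cite{GK}. The idea of following the shadow of an intersection goes back to the
sunny collapsing of Zeeman and Hudson \cite{Hu}. We give the proof because the
exact inequality matters for us.

\begin{lemma}\label{l:finger}
Let $Y$ be a compact $m$-manifold and $T\subset Y$ a compact neat submanifold of
codimension $q\ge3$. Let $A$ be a compact manifold of dimension $a<m$. Let
$H:A\times I\to Y$ be a homotopy relative to $\partial A$, from a neat embedding $H_0$
to a map $H_1$ which misses $T$. If
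\[ 2a+3\le m+q ,\]
then $H$ can be deformed to an isotopy, relative to $A\times\{0\}\cup\partial A\times I$,
through homotopies whose final maps miss $T$.
\end{lemma}

\begin{proof}
We may assume that $H$ is stationary on a collar of $\partial A$ whose image misses $T$,
and that it sends the rest of $A\times I$ to the interior of $Y$. Since embeddings form an
open set, we are allowed to perturb $H_0$ slightly as well. By multijet
transversality we can exclude each configuration below, as it has fewer
parameters than conditions. Here $x\ne y$ are points of $A$.
\[
\begin{array}{l|c|c}
 & \text{parameters} & \text{conditions}\\ \hline
H(x,t)\in T,\ \ dH \text{ not injective at } (x,t') & a+2 & q+m-a\\
H(x,t)\in T,\ \ H(x,t')=H(x,t''),\ \ t'\ne t'' & a+3 & q+m\\
H(x,t)\in T,\ \ H(x,t')=H(y,0) & 2a+2 & q+m\\
H(x,t)=H(y,s)\in T & 2a+2 & q+m\\
H(x,t),\,H(y,s)\in T,\ \ H(x,t')=H(y,s')\notin T & 2a+4 & 2q+m
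\end{array}
\]
Let $Z\subset A$ be the projection of the compact set $H^{-1}(T)$. Now $H$ is injective on
$Z\times I\cup A\times\{0\}$ and is an immersion at the points of $Z\times I$. By
compactness, both properties still hold when $Z$ is replaced by a small open
neighbourhood $U$ of it.

Choose $\tau:A\to I$ with support in $U$ and equal to $1$ on $Z$. Then
$(x,t)\mapsto H(x,t\tau(x))$ is an isotopy. Moving $\tau$ linearly to the constant $1$
deforms this isotopy to $H$. During the deformation the final map sends $x\in Z$ to
$H_1(x)\notin T$, while for $x\notin Z$ the whole path $H(x,\cdot)$ misses $T$.
\end{proof}

\subsection{The sphere and one page}

\begin{proposition}\label{p:onepage}
Let $M=\cB(F,g)$, where $F$ is connected and has handle dimension $\le h$. Let
$\sigma:D^q\times S^{n-q}\to M$ be an embedding, with
\[\max(3,\,2h-d+2)\le q\le d .\]
Then one can write $F=F'\cup P$, where $P=D^q\times\Delta$ is a $q$-handle and $F'$ is
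connected of handle dimension $\le\max(h,q-1)$, such that the following holds. After an
isotopy, and possibly a reflection of $S^{n-q}$, the restriction of $\sigma$ over one
hemisphere $\Delta\times D^k$ is the inclusion $P\times D^k\subset X_+$, and the rest of
the image of $\sigma$ lies outside $X_+$.
\end{proposition}

\begin{proof}
Put $S:=\sigma(\{0\}\times S^{n-q})$. By isotopy extension we may keep $S$ fixed and
move the embedding $F\times D^k=X_+\subset M$. Choose a handle decomposition of $F$
with one $0$-handle and with indices $\le h$ in increasing order. Let
$F_0\subset F_1\subset\cdots$ be the unions of the first handles. We arrange the
following by induction on $j$.

\smallskip
\begin{itemize}
\item[$(*)_j$] The sphere $S$ is transverse to the boundary of $F_j\times D^k$ and meets this set in
$\Delta\times D^k$. Here $\Delta$ is the cocore of a $q$-handle of $F_j$ whose
removal leaves a connected manifold of handle dimension $\le\max(h,q-1)$.
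\end{itemize}
\smallskip

For $j=0$, move the ball $F_0\times D^k$ onto a small standard ball centred on $S$. Then
$\Delta$ is an unknotted disc in $F_0=D^d$, and what is left is $S^{q-1}\times D^{d-q+1}$.

Assume $(*)_j$. Let $E$ be the closure of $M\m(F_j\times D^k)$, and let
$N:=\partial F_j\times\{0\}\subset\partial E$. Thus $S\cap E$ is a neat disc and
$S\cap N=\partial\Delta$, both of codimension $q$. The core of the next handle is an
embedded disc
\[ (A,\partial A)\subset(E,N),\qquad \dim A=r\le h .\]
We claim that $A$ can be moved off $S$ by an isotopy in which $\partial A$ stays in
$N$. For $r<q$ this is general position. So let $r\ge q$. Then $h\ge q\ge 2h-d+2$, which gives
$q\le r\le d-2$.

\step1 \emph{The pair $(E,N)$ is $c$-connected, where $c:=r-q+1$.}
The three maps $N\to F_j\to F\to M$ are respectively $(d-r-1)$-, $(r-1)$- and
$(n-h-1)$-connected, see \eqref{eq:conn}. Each of these numbers is $\ge c$, because
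$q\ge2h-d+2$ and $q\ge3$. The map $E\to M$ is $(n-r-1)$-connected, and
$n-r-1\ge d-r\ge c+1$. This proves the assertion.

\step2 \emph{The disc $A$ is homotopic, as a map of pairs, into
$(E_0,N_0):=(E\m S,\,N\m S)$.}
Let $D\subset N$ be a small $q$-disc normal to $\partial\Delta$, and put
$N_1:=N_0\cup D$. Since $S\cap E$ is a disc, $E$ is obtained up to homotopy from $E_0$ by
attaching the single cell $D$. So $E$ is the homotopy pushout of
$E_0\leftarrow N_0\to N_1$. Since $\partial\Delta$ is a sphere, $N$ is obtained from $N_1$ by
attaching one cell of dimension $d-1$. As $r\le d-2$, it follows that $(E,N_1)$ is
$c$-connected and that $\pi_r(E,N_1)\to\pi_r(E,N)$ is onto.

Attaching $D$ changes neither $\pi_0$ nor $\pi_1$, since $q\ge3$. Hence $(E_0,N_0)$ is
$c$-connected too; for $c\ge2$ one uses excision in the universal covers and the
Hurewicz theorem. The pair $(N_1,N_0)$ is $(q-1)$-connected and $r=c+(q-1)$. By the
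Blakers--Massey theorem \cite[Theorem 4.23]{Ha}, the map
$\pi_r(E_0,N_0)\to\pi_r(E,N_1)$ is onto. This gives the desired homotopy $H$.

\step3 \emph{The isotopy.}
Apply Lemma \ref{l:finger} to the restriction of $H$ to $\partial A$, with $Y=N$ and
$T=\partial\Delta$. The required inequality $2(r-1)+3\le(d-1)+q$ is exactly $q\ge2r-d+2$.
By homotopy extension we may therefore assume that $H$ is an isotopy on $\partial A$,
and still ends in $(E_0,N_0)$. Extend this isotopy to an ambient isotopy $\phi_t$ of
$F_j$, and extend $\phi_t\times\id$ to an ambient isotopy $\psi_t$ of $M$. Then
$\psi_1\psi_t^{-1}H_t$ is a homotopy relative to $\partial A$ from the embedding
$\psi_1H_0$ to a map into $E_0$. Since $2r+3\le n+q$, a second application of Lemma
\ref{l:finger}, now with $Y=E$, proves the claim.

\medskip

We move the embedding of $X_+$ accordingly. This replaces $\Delta\subset F_j$ by
$\phi_1^{-1}(\Delta)$, which has a diffeomorphic complement, and now the core $A$ misses $S$.
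After making the new handle and the factor $D^k$ thin enough, we get $(*)_{j+1}$.

At the end of the induction $S\cap X_+=\Delta\times D^k$. The statement about the
parametrisation $\sigma$ follows from the uniqueness of embedded discs in $S$ and the
uniqueness of tubular neighbourhoods.
\end{proof}

\subsection{The sphere and all the pages}

Let $P\subset F$ be a compact submanifold which is built on a collar of
$P\cap\partial F$ with handles of index $\le d-q$, where $q\ge3$. A \emph{concordance
embedding} is an embedding $e:P\times I\to F\times I$ with
$e^{-1}(F\times\{i\})=P\times\{i\}$ for $i=0,1$, which is the inclusion near
$P\times\{0\}\cup(P\cap\partial F)\times I$. We use the following classical
result, in which the case of $\pi_0$ is Hudson's theorem \cite{Hu}.

\smallskip\noindent
\cite[Proposition 2.6]{BLR}, see \cite[Remark 1.1]{GKK}.
\emph{The space $\CE(P,F)$ of concordance embeddings is $(q-3)$-connected.}
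\smallskip

Let $\cE_a$ be the space of embeddings $P\times I^a\to F\times I^a$ which are the
inclusion near the boundary of $F\times I^a$. There are fibre sequences
$\Omega\cE_a\to\cE_{a+1}\to\CE(P\times I^a,F\times I^a)$, whose bases are
$(q-3)$-connected. Consider the map which sends a family $(e_v)_{v\in I^a}$ to its
\emph{graph} $(x,v)\mapsto(e_v(x),v)$. From the long exact sequences we get:
\begin{equation}\label{eq:graph}
\begin{array}{c}
\pi_a(\cE_0)\to\pi_0(\cE_a)\ \text{ is onto for } a\le q-2,\\
\text{and has trivial kernel for } a\le q-3.
\end{array}
\end{equation}

\begin{theorem}\label{t:braid}
Let $M=\cB(F,g)$, where $F$ is connected and has handle dimension $\le h$. Let $M'$ be
obtained from $M$ by a surgery of codimension $q$, with
\[\max(p+1,\,2h-d+2)\le q\le d .\]
Then $M'$ has an open book of codimension $p$ whose page is connected and has handle
dimension $\le\max(h,q-1)$.
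\end{theorem}

\begin{proof}
Put the embedding $\sigma$ of the surgery in the position given by Proposition
\ref{p:onepage}. Its second half is an embedding
\[\sigma_-:P\times D^k\to X_-=F\times D^k .\]
It is the inclusion on $(P\cap\partial F)\times D^k$, and $\sigma_-(x,v)=(g_v(x),v)$ for
$v\in S^{k-1}$. We may assume that it is a product in a collar. We shall make
$\sigma_-$ equal to the inclusion, using that the restriction $\Diff(F)\to\cE_0$ is a
fibration.

\step1 Normalise $g$. The family $v\mapsto g_v|_P$ defines a class
$\gamma\in\pi_{k-1}(\cE_0)$, and $\sigma_-$ is a concordance embedding of
$P\times I^{k-1}$ which ends at the graph of $\gamma$. By Hudson's theorem this graph is
trivial in $\pi_0(\cE_{k-1})$. Since $k-1\le q-3$, we get $\gamma=0$ from \eqref{eq:graph}.
So the family $g_v|_P$ extends over $D^k$, and the extension lifts to a family
$\varphi_v\in\Diff(F)$, $v\in D^k$. In the corresponding trivialisation of $X_-$ every
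$g_v$ is the identity on $P$.

\step2 Now $\sigma_-\in\cE_k$. Since $k\le q-2$, by \eqref{eq:graph} it is isotopic in $\cE_k$ to the graph
of a family $e_v\in\cE_0$, $v\in D^k$, where $e_v$ is the inclusion for $v\in S^{k-1}$.
This is an isotopy of $\sigma$. Lift $e_v$ to $\Diff(F)$ and change the trivialisation of
$X_-$ once more. Then $\sigma_-$ becomes the inclusion, and every $g_v$ remains the
identity on $P$.

\medskip
After shrinking the factor $D^q$, the family $g$ is a monodromy of $F'$. Lemma
\ref{l:handle} gives $M'\cong\cB(F',g)$.
\end{proof}

\section{Existence of higher open books}\label{s:exist}

\begin{definition}
An open book has \emph{excess} $\le e$ if its page is connected and has handle
dimension $\le(d+e)/2$.
\end{definition}

For example, the Milnor open book of a holomorphic function in at least two variables
with an isolated critical point has excess $\le 0$.

\begin{theorem}\label{t:surgery}
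Let $M_0$ have an open book of codimension $p$ and of excess $\le e$, where $e\ge1$. Let
$M$ be obtained from $M_0$ by a sequence of surgeries of codimension $\ge2p-2+e$.
Then $M$ has an open book of codimension $p$ and of excess $\le e+2p-4$.
\end{theorem}

\begin{proof}
Put $h_0:=\lfloor(d+e)/2\rfloor$, so that $2h_0\ge d$, and put $h:=h_0+p-2$.
Reordering the handles of the trace, we may assume that the surgeries are done on
spheres $S^i$ of increasing dimension $i$.

\step1 \emph{The surgeries with $i\le d-h_0-1$.}
Assume that the current page has handle dimension $\le h_0$. By \eqref{eq:conn} the
sphere is homotopic to a map into the binding $K$. We have $2i+2\le d$. So this map can
be taken to be an embedding in $K$, and it is isotopic to the given sphere. Its
normal bundle $\nu$ in $K$ has rank $d-1-i>i$, hence $\pi_i\big(O(n-i)/O(d-1-i)\big)=0$.
The given framing of $\nu\oplus\bR^p$ is therefore homotopic to the sum of a framing of
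$\nu$ and the standard framing of $\bR^p$. By Lemma \ref{l:handle}, the surgery adds to the
page a handle of index $i+1\le h_0$.

\step2 \emph{The surgeries with $i\ge d-h_0$.}
The codimension $q=n-i$ satisfies
\[ \max(p+1,\,2h-d+2)\ \le\ 2p-2+e\ \le\ q\ \le\ n-d+h_0\ =\ h+1 .\]
In particular $2h-d+2\le h+1$, and so $q\le h+1\le d$. Theorem \ref{t:braid} applies
to each of these surgeries in turn, and the page stays connected of handle dimension $\le h$.
\end{proof}

\begin{theorem}\label{t:main}
Let $p\ge2$ and let $W$ be a compact connected manifold with a spine of codimension
$\ge2p-1$. Then $\partial W$ has an open book of codimension $p$, of excess $\le2p-3$.

For every $p\ge 2$ there is a compact connected manifold with a spine of codimension $2p-2$
whose boundary has no open book of codimension $p$.
\end{theorem}

\begin{proof}
Let $\dim W=n+1$. Then $W$ has a handle decomposition with one $0$-handle and with
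indices $j\le n+2-2p$. Attaching a $j$-handle changes the boundary by a surgery of
codimension $n+1-j\ge2p-1$. We apply Theorem \ref{t:surgery} to $M_0=S^n=\cB(D^d,\id)$, with $e=1$.

For the second claim, let $U$ be a closed tubular neighbourhood of $\bR P^k$ in
$\bR P^{2k}$, and let $W:=U\times D^k$. It has dimension $3k$ and handle dimension $k$, so it
has a spine of codimension $2k=2p-2$. Its boundary $M$ is connected, of dimension $n=3k-1$, and contains
$U\times\{{\rm pt}\}$ with trivial normal bundle. The class $v_k(\bR P^{2k})$ is non-zero
and remains so on $\bR P^k$. Hence $v_k(M)\ne0$. As $d=2k-1$, Proposition
\ref{p:obs}(c) shows that $M$ has no open book of codimension $p$.
\end{proof}

\begin{example}
The sphere bundle of any vector bundle of rank $\ge2p-1$ over any closed manifold has
an open book of codimension $p$. The bundle need not have a nowhere zero section.
The counterexample above is the sphere bundle of a bundle of rank $2p-2$.
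\end{example}

\begin{remark}
The bound $2p-1$ is optimal among bounds which do not depend on the dimension. We do not
know the optimal bound when $n$ is much larger than $p$. It is at least $p$, since by
Proposition \ref{p:obs}(b) the boundary of $\bR P^{2t}\times D^{p-1}$ has no open book of
codimension $p$.
\end{remark}

The excess entered the proof through Proposition \ref{p:onepage}. A positive answer to the next question would show
that the existence of higher open books is purely a matter of bordism.

\begin{problem}\label{q:all}
Is the existence of an open book of codimension $p$, of arbitrary excess, preserved by all
surgeries of codimension $\ge2p-1$?
\end{problem}

\section{Classes of manifolds with higher open books}\label{s:classes}

\subsection{Links of complex singularities}

\begin{corollary}\label{c:stein}
Let $2\le p\le(m+1)/2$. The boundary of every Stein domain of complex dimension $m$ has an
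open book of codimension $p$. This holds in particular for:
\begin{enumerate}
\item[(a)] the link of a smoothable isolated complex singularity of dimension $m$,
\item[(b)] the boundary of the Milnor fibre of a non-constant holomorphic germ
$(\bC^{m+1},0)\to(\bC,0)$, with arbitrary singular locus.
\end{enumerate}
\end{corollary}

\begin{proof}
A Stein domain has handle dimension $\le m$ by \cite{AF}, so Theorem \ref{t:main}
applies to each of its components. In (a) and (b) the Milnor fibre is such a domain.
\end{proof}

By Remark \ref{r:cone}, a singularity $(X,0)$ as in (a) therefore carries a continuous germ
$G:(X,0)\to(\bR^p,0)$, submersive outside $0$, for which $G/\|G\|$ is a Milnor sphere
fibration.

\subsection{A bordism criterion}

Let $B\to BO$ be a fibration. A \emph{$B$-manifold} is a manifold with a lift to $B$ of
its stable normal bundle. The following lemma is standard, compare \cite{GL,Kr}.

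\begin{lemma}\label{l:bord}
Let $j\ge2$ and $n\ge2j+1$. Let $M_0$ and $M$ be bordant closed connected $B$-manifolds of dimension $n$,
such that $M\to B$ is $j$-connected. Then $M$ is obtained from $M_0$ by surgeries of
codimension $\ge j+1$.
\end{lemma}

\begin{proof}
By surgery below the middle dimension we find a bordism $W$ for which $W\to B$ is
$j$-connected. Then $(W,M)$ is $(j-1)$-connected. Since $\pi_j(M)\to\pi_j(B)$ is onto, the module
$\pi_j(W,M)$ is generated by finitely many classes from the kernel of
$\pi_j(W)\to\pi_j(B)$, and we kill these by surgery. Now $(W,M)$ is $j$-connected, and by \cite{Wa2}
the manifold $W$ is built on $M$ with handles of index $\ge j+1$. It remains to turn this
decomposition upside down.
\end{proof}

Taking $M_0=S^n$ in Theorem \ref{t:surgery}, we obtain:

\begin{corollary}\label{c:bord}
Let $M$ be a closed connected $B$-manifold of dimension $n\ge4p-3$, such that $M\to B$ is
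$(2p-2)$-connected. If $M$ bounds a $B$-manifold, then $M$ has an open book of codimension $p$.\qed
\end{corollary}

\subsection{Highly connected manifolds and the signature}

\begin{theorem}\label{t:sign}
Let $p\ge2$ and let $M$ be a closed oriented $4p$-connected manifold of positive dimension. Then
some connected sum $M\#\cdots\#M$ has an open book of codimension $p$ if and only if
the signature of $M$ is zero. In particular this is always the case if $n$ is not divisible by $4$.
\end{theorem}

We need enough open books of small excess to generate the bordism classes of signature zero.
We construct them by combining surgery theory with concordance theory, as is done for bundles over
spheres in \cite{HSS}.

\begin{proof}
The condition is necessary by Proposition \ref{p:obs}(a). For the converse, recall that an
open book of codimension $p+1$ yields one of codimension $p$. So it suffices to treat
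the case where $p\ge3$ is odd and $M$ is $j$-connected, with $j:=4p-4$. If $n\le2j+1$, then
$M$ is a homotopy sphere and some multiple of it is $S^n$ \cite{KM}. Let now $n\ge2j+2$.

Let $B$ be the $j$-connected cover of $BO$. A class in the bordism group $\Omega_n(B)$ is determined, up to
torsion, by its Hirzebruch numbers $L_J=L_{a_1}\cdots L_{a_r}$. Here $J=(a_1\le\cdots\le a_r)$
runs over the partitions of $n/4$ with $4a_1>j$. The partition with $r=1$ gives the
signature. In Steps 1--4 we fix such a $J$ with $r\ge2$. Note that $k$ and $d$ are then even.

\step1 \emph{The product $Q:=S^{4a_1}\times\cdots\times S^{4a_r}$ has an open book whose page $F$ is
$j$-connected, has simply connected boundary, and has handle dimension at most}
\[ h:=\min(d/2+p-2,\ n-j-1).\]
If $r=2$, then $Q=\cB(S^{4a_1}\times D^{4a_2-k},\id)$ is such an open book. If $r\ge3$, we apply Theorem
\ref{t:main} to $D^{4a_1+1}\times S^{4a_2}\times\cdots\times S^{4a_r}$. This gives a page of handle
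dimension $\le d/2+p-2=n-d/2-1$. Since $n\ge3(j+1)$, we have $d/2\ge j+1$, and the
assertions follow from \eqref{eq:conn}.

\step2 \emph{Changing the Pontryagin classes.}
Let $u_i\in H^{4a_i}(Q)$ be the generator coming from the $i$th factor. By the
Browder--Novikov theory, see \cite[Theorem 6.5]{Da}, there are an integer $c\ne0$, a closed manifold $Q'$ and
a homotopy equivalence $f:Q'\to Q$ such that
\[L(Q')=f^*\big(1+c(u_1+\cdots+u_r)\big).\]
Thus $L_J[Q']\ne0$, and all the other Hirzebruch numbers of $Q'$ vanish.

\step3 \emph{The manifold $Q'$ has an open book of codimension $2$ with page
$V=F'\times I^{k-1}$, where $(F',\partial F')\simeq(F,\partial F)$.}
Write $Q=X_+\cup X_-$ as in \eqref{eq:halves}. Both halves and their common boundary are
simply connected. By Browder's splitting theorem \cite[Theorem 12.1]{Wa1} we may assume
that $Q'=X'_+\cup X'_-$, and that $f$ restricts to homotopy equivalences of pairs
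$(X'_\pm,\partial X'_\pm)\to(X_\pm,\partial X_\pm)$.

By the $\pi$--$\pi$ theorem \cite[Theorem 3.3]{Wa1}, the homotopy smoothings of the pairs
$(F,\partial F)$ and $(X_+,\partial X_+)$ are both classified by $[F,G/O]$. So there is a homotopy
equivalence of pairs $f_0:(F',\partial F')\to(F,\partial F)$ and a diffeomorphism $X'_+\cong F'\times D^k$ under
which $f$ is homotopic to $f_0\times\id$ as a map of pairs. Hence $X'_+=V\times I$, and the inclusion of
$V\times\{0\}$ in $X'_-$ is a homotopy equivalence. The $h$-cobordism theorem gives
$X'_-\cong V\times I$. Thus $Q'$ is an ordinary open book, with some monodromy $\phi\in\Diff(V)$.

By Smale's theorem on minimal handle decompositions \cite{Sm}, $F'$ consists of a disc $D^d$
and of handles with indices between $j+1$ and $h$.

\step4 \emph{Some power $\phi^N$, $N\ge1$, is isotopic to the graph of a family
$g'_v\in\Diff(F')$, $v\in I^{k-1}$.}
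Let $P$ be the complement of an open $d$-disc in $F'$. It is built on $\partial F'$ with handles of
index $\le d-j-1$. With the spaces $\cE_a$ of this pair, we have fibre sequences
\[ \Diff(D^d\times I^a)\to\Diff(F'\times I^a)\to\cE_a .\]
By \eqref{eq:graph}, the restriction of $\phi$ to $P\times I^{k-1}$ is isotopic to the graph of some
$\gamma\in\pi_{k-1}(\cE_0)$. The obstruction to lifting $\gamma$ to $\pi_{k-1}\Diff(F')$ lies in
$\pi_{k-2}\Diff(D^d)$. Since $d$ is even, this is a torsion group by Farrell and Hsiang \cite{FH}; the
degree $k-2=p-3$ is in the stable range of \cite{Ig} because $d\ge7p-5$. So a power $\gamma^{N_1}$ lifts.

The graph map and the restriction map are homomorphisms for juxtaposition in $I^{k-1}$. On
$\pi_0\Diff(V)$ juxtaposition agrees with composition, and this group is abelian. Hence
$\phi^{N_1}$ differs from a graph by an element coming from $\pi_0\Diff(D^{n-1})$. The latter group is
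finite \cite{Ce,KM}, which proves the assertion.

Let $E_J$ be the ordinary open book with page $V$ and monodromy $\phi^N$. Then $E_J=\cB(F',g')$, so
$E_J$ has an open book of codimension $p$ and of excess $\le2p-4$. It is $j$-connected by
\eqref{eq:conn}. An ordinary open book with page $V$ is oriented cobordant to the mapping torus of its
monodromy, extended by the identity to the double of $V$; the cobordism is obtained by attaching
$V\times D^2$ along the binding. The mapping torus for $\phi^N$ is an $N$-fold cover of the one for
$\phi$. Therefore $E_J$ has $N$ times the Hirzebruch numbers of $Q'$.

\step5 \emph{Conclusion.}
By Steps 2 and 4, the manifolds $E_J$ span the kernel of the signature in $\Omega_n(B)\otimes\bQ$. So
some $M\#\cdots\#M$ is $B$-bordant to a connected sum $M_0$ of copies of the $\pm E_J$, or to $M_0=S^n$. By Lemma
\ref{l:handle}, connected sums can be formed by joining the pages with $1$-handles. Hence $M_0$ has an
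open book of excess $\le e:=2p-4$. By Lemma \ref{l:bord}, the manifold $M\#\cdots\#M$ is obtained from $M_0$ by
surgeries of codimension $\ge j+1=4p-3$. Since $4p-3\ge 2p-2+e$, Theorem \ref{t:surgery} applies.
\end{proof}

\end{document}
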